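\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2.5em,itemsep=0.25em,topsep=0.25em}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tr}{\operatorname{tr}}
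\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\opnorm}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Compact quotients of the Gaussian pyramid]{Classification of the compact quotients of the Gaussian pyramid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to similarity the quotients of the infinite-dimensional Gaussian pyramid by diagonal orthogonal actions of compact groups. We also determine every inclusion between rescalings of two such quotients. The optimal scale is $1$ if a suitable homomorphism between the groups exists, and is exactly $1/\sqrt2$ otherwise. At scale one, the criterion extends to finite multiplicities under an optimal lower bound on the multiplicities.
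\end{abstract}

\maketitle

\section*{Introduction}

When a compact group acts on spaces of growing dimension, it is natural to ask how much of the group can be recovered from the limit of the quotients. In this paper, we answer this question for orthogonal actions on Gaussian spaces.

The limits are taken in Gromov's space of \emph{pyramids} \cite{Gromov,ShioyaBook}, which compactifies the space of metric measure spaces (\emph{mm-spaces}). The basic example is the Gaussian pyramid $\Gamma^\infty$, the limit of the standard Gaussian spaces $\Gamma^n$. A closed subgroup $G\subset O(d)$ acts diagonally on $\Gamma^{nd}=((\R^d)^n,\gamma^{nd})$, and the quotients converge to a pyramid $\Gamma^\infty/G$. Shioya \cite{ShioyaBook,ShioyaCP} obtained $\Gamma^\infty$, $\Gamma^\infty/\Z_2$ and $\Gamma^\infty/U(1)$ as limits of spheres and projective spaces. Shioya and Takatsu \cite{ShioyaTakatsu} showed that the rescaled Grassmannians of $n$-planes over $\F=\R,\C,\mathbb H$ converge to $\Gamma^\infty/U^\F(n)$, where $U^\F(n)$ is $O(n)$, $U(n)$ or $Sp(n)$. More recently, Cacciatori, Shioya, Ursino and Yokota \cite{CSUY} found multiples of $\Gamma^\infty$ as limits of the classical groups.

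Two pyramids $\cP,\mathcal Q$ are \emph{similar} if $a\cP=\mathcal Q$ for some $a>0$. Esaki, Kazukawa and Mitsuishi \cite{EKM} introduced invariants for deciding similarity. Answering a question of Fukaya, Shioya and Yokota \cite{SY} proved that $\Gamma^\infty$, $\Gamma^\infty/\Z_2$ and $\Gamma^\infty/U(1)$ are pairwise non-similar, and that $\Gamma^\infty/U(1)\subsetneq\Gamma^\infty/\Z_2$. To our knowledge, no other quotients have been compared. Their work leads to the following question.

\medskip\noindent
\textbf{Problem.}
For which $G$, $H$ and $a>0$ is $a(\Gamma^\infty/H)$ contained in $\Gamma^\infty/G$, and when are the two equal?

\medskip
We solve this problem in a wider setting. A \emph{representation} $(G,V)$ is a continuous orthogonal action of a compact group on a nonzero separable real Hilbert space. Its finite-dimensional Gaussian quotients generate a pyramid $\cP(G,V)$, and $\Gamma^\infty/G=\cP(G,(\R^d)^{\oplus\infty})$. We say that $(H,W)$ has \emph{infinite multiplicities} if each of its irreducible constituents occurs infinitely often. We write
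\[
 (G,V)\to(H,W)
\]
if, for every finite-dimensional subrepresentation $W_0\subset W$, there is a continuous homomorphism $\phi$ from $G$ to the image of $H$ in $O(W_0)$ such that the pullback $\phi^*W_0$ is isomorphic to a subrepresentation of $V$.

\begin{introtheorem}\label{thm:main}
Let $(G,V)$ be infinite-dimensional, and let $(H,W)$ have infinite multiplicities. Then, for $a>0$,
\[
 a\cP(H,W)\subset\cP(G,V)
 \quad\Longleftrightarrow\quad
 a\le
 \begin{cases}
 1&\text{if }(G,V)\to(H,W),\\
 1/\sqrt2&\text{otherwise}.
 \end{cases}
\]
\end{introtheorem}

Thus distinct quotients are far from each other. For two representations with infinite multiplicities, the least ratio $b/a$ such that $a\cP(H,W)\subset\cP(G,V)\subset b\cP(H,W)$ is $1$, $\sqrt2$ or $2$, according as the pyramids are equal, strictly nested or incomparable.

The pyramid does not always determine the group: $G\times G\subset O(2d)$ and $G\subset O(d)$ have the same one. To describe what it does determine, let $G\subset O(d)$ and $H\subset O(d')$ be closed. A \emph{morphism} is a continuous homomorphism $\phi\colon G\to H$ such that every irreducible constituent of $\phi^*\R^{d'}$ occurs in $\R^d$. We call $G$ \emph{reduced} if $\R^d$ is multiplicity-free and every morphism $G\to G$ is surjective. This is an analogue of the core of a graph \cite{HellNesetril}.

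\begin{introtheorem}\label{thm:class}
\leavevmode
\begin{enumerate}
\item Let $(G,V)$ and $(H,W)$ have infinite multiplicities. Their pyramids are similar if and only if they are equal, and this holds if and only if $(G,V)\to(H,W)$ and $(H,W)\to(G,V)$.
\item Every $\Gamma^\infty/G$ equals $\Gamma^\infty/G_0$ for a reduced group $G_0$. Reduced groups $G\subset O(d)$ and $H\subset O(d')$ have similar pyramids if and only if $d=d'$ and they are conjugate in $O(d)$.
\item Every irreducible closed subgroup of $O(d)$ is reduced.
\end{enumerate}
\end{introtheorem}

The main theorem of \cite{SY} is the case of the three irreducible groups $\{1\}$, $O(1)$ and $SO(2)$. We record some further cases.

\begin{introcorollary}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item We have
$\Gamma^\infty/Sp(1)\subsetneq\Gamma^\infty/U(1)\subsetneq\Gamma^\infty/\Z_2\subsetneq\Gamma^\infty$.
If $\cP\subsetneq\mathcal Q$ are two terms of this chain, then $a\mathcal Q\subset\cP$ if and only if $a\le1/\sqrt2$.
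\item For the cyclic subgroups of $U(1)$, we have $\Gamma^\infty/\Z_l\subset\Gamma^\infty/\Z_k$ if and only if $k$ divides $l$.
\item The similarity class of $\Gamma^\infty/(U^\F(n_1)\times\dots\times U^\F(n_r))$ determines, and is determined by, $\F$ and the additive semigroup generated by $n_1,\dots,n_r$. In particular, the limits of Grassmannians are pairwise non-similar.
\end{enumerate}
\end{introcorollary}

We next consider how far the assumption of infinite multiplicities can be relaxed at scale one.

\begin{introtheorem}\label{thm:finite}
Suppose that $V$ has no nonzero $G$-fixed vector, and that every irreducible constituent $U$ of $W$ has multiplicity greater than $\dim_\R U$. Then
\[
 \cP(H,W)\subset\cP(G,V)\quad\Longleftrightarrow\quad(G,V)\to(H,W).
\]
For every $d\ge1$, this becomes false if one constituent of dimension $d$ is allowed to have multiplicity $d$. It also becomes false if fixed vectors are allowed.
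\end{introtheorem}

In particular, if $G$ has no nonzero fixed vector and $H\subset O(d)$, then the single mm-space $\Gamma^{(d+1)d}/H$ decides whether $\Gamma^\infty/H\subset\Gamma^\infty/G$. Below the multiplicity bound there are inclusions that come from folding maps and from no homomorphism, and we do not classify that range. It contains the measured version of the problem of recognizing a finite-dimensional representation from its orbit space, studied by Gorodski and Lytchak \cite{GL}.

The main difficulty in Theorem~\ref{thm:main} is that, for $a<1$, no observable is extremal for the Poincar\'e inequality, so the near-equality argument of \cite{SY} is unavailable. We instead regard an inclusion as an almost Lipschitz map from a Gaussian space to a large Grassmannian, and construct a frame of the pulled-back tautological bundle. The frame is a product of projections, which is a discrete form of adiabatic transport \cite{Kato}, taken along the Gaussian rotation of Maurey and Pisier \cite{Pisier}. Its Lipschitz constant is small, so concentration of measure makes it equivariant for a homomorphism $G\to H$. Its energy is less than $2$ when $a>1/\sqrt2$, so it has a linear part, and this part gives the required subrepresentation. The proof of Theorem~\ref{thm:finite} does start from the spectral argument of \cite{SY}, and combines it with a holonomy argument.

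Section~1 fixes the notation and recalls the results we use. Section~2 contains approximation lemmas and the elementary inclusions. Section~3 proves Theorem~\ref{thm:main}, and Section~4 derives the classification. Section~5 treats finite multiplicities.

\section{Preliminaries}

\subsection{Pyramids}
Our reference is \cite{ShioyaBook}. We write $X\prec Y$ if there is a measure-preserving $1$-Lipschitz map $Y\to X$. A pyramid is a nonempty family of mm-spaces that is downward closed and directed for $\prec$ and is closed for the box distance $\Box$. We set $\cP_X\coloneqq\{Y\mid Y\prec X\}$. Multiplying all distances by $a$ defines $aX$ and $a\cP$, and $a\cP\subset\cP$ for $a\le1$. With $d_{\mathrm P}$ denoting the Prokhorov distance, we use two facts \cite[Proposition~4.12 and Lemma~4.22]{ShioyaBook}.
\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=3em]
\item $\Box((X,\mu),(X,\nu))\le2d_{\mathrm P}(\mu,\nu)$.
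\item If $\Box(X,Y)<\varepsilon$, there is a Borel map $f\colon X\to Y$ that satisfies $d_{\mathrm P}(f_*\mu_X,\mu_Y)\le3\varepsilon$ and changes distances by at most $3\varepsilon$ on a Borel set of measure at least $1-3\varepsilon$.
\end{enumerate}

\subsection{Gaussian quotients}
For a finite-dimensional Euclidean space $E$, let $\Gamma(E)$ be $E$ with its standard Gaussian measure $\gamma$. If $G$ acts orthogonally, then $\Gamma(E)/G$ carries the distance $\min_g|x-gy|$ and the pushforward of $\gamma$.

\begin{definition}[Gaussian quotient pyramid]
For a representation $(G,V)$, let $\cP(G,V)$ be the box closure of the union of $\cP_{\Gamma(E)/G}$ over all finite-dimensional subrepresentations $E\subset V$.
\end{definition}

Write $V$ as an orthogonal sum of irreducible representations $V_1,V_2,\dots$. Every such $E$ embeds isometrically and equivariantly in some $V_1\oplus\dots\oplus V_N$. Hence $\cP(G,V)$ is the weak limit of an increasing sequence of mm-spaces, and the definition agrees with those in \cite{ShioyaTakatsu,SY}.

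We use the following theorem of Montgomery and Zippin \cite{MZ}; see also \cite[Corollary~II.5.6]{Bredon}.

\begin{theorem}\label{thm:MZ}
A closed subgroup $H\subset O(d)$ has a neighborhood in $O(d)$ such that every closed subgroup contained in this neighborhood is conjugate to a subgroup of $H$.
\end{theorem}

\subsection{Gaussian analysis}
We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $\opnorm\cdot$ for the operator norm, $\Ex$ for the integral against $\gamma$, and $\norm\cdot_2$ for the norm of $L^2(\gamma)$. Let $P_m$ be the projection onto the $m$th Wiener chaos. It commutes with orthogonal changes of variables. For a vector-valued $f\in W^{1,2}(\gamma)$,
\begin{equation}\label{eq:energy}
 \cE(f)\coloneqq\Ex\sum_i|\partial_if|^2=\sum_{m\ge1}m\norm{P_mf}_2^2,
\end{equation}
and $P_1f(x)=(\Ex\,df)x$; see \cite{Janson}. In particular, the Poincar\'e inequality $\norm{f-\Ex f}_2^2\le\cE(f)$ holds. If $x,y$ are independent with law $\gamma$ and $x'=x\cos\theta+y\sin\theta$, then
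\begin{equation}\label{eq:noise}
 \Ex|f(x)-f(x')|^2=2\sum_m(1-\cos^m\theta)\norm{P_mf}_2^2\le\theta^2\cE(f).
\end{equation}
All $L^p$-norms with $2\le p<\infty$ are equivalent on polynomials of degree at most two, with constants independent of the dimension \cite[Chapter~5]{Janson}.

A $1$-Lipschitz function satisfies $\gamma(f>\Ex f+t)\le e^{-t^2/2}$ \cite{Ledoux}. Consequently, two sets of measure at least $c>0$ are within a distance depending only on $c$. Also, if the laws of $1$-Lipschitz functions on Gaussian spaces converge weakly, then all their moments converge \cite[Lemma~2.5]{SY}. We denote by $\chi_m$ the law of the norm on $\Gamma^m$.

\section{Approximation lemmas and elementary inclusions}

\subsection{Invariant approximate maps}

\begin{lemma}\label{lem:model}
Let $Y\in\cP(G,V)$ and $\varepsilon>0$. There are a finite-dimensional subrepresentation $E\subset V$, a $G$-invariant Borel map $F\colon E\to Y$ and a $G$-invariant Borel set $\Omega\subset E$ such that $\gamma(\Omega)\ge1-\varepsilon$, $d_{\mathrm P}(F_*\gamma,\mu_Y)\le\varepsilon$ and
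\[
 d_Y(F(x),F(y))\le|x-y|+\varepsilon\qquad(x,y\in\Omega).
\]
\end{lemma}

\begin{proof}
Choose $X\prec\Gamma(E)/G$ with $\Box(X,Y)<\varepsilon/3$, and compose $E\to E/G\to X$ with the map in (B2).
\end{proof}

We call $(E,F,\Omega)$ an \emph{$\varepsilon$-model} of $Y$.

\begin{lemma}\label{lem:extend}
Let $\psi$ be a $G$-invariant map from a nonempty $G$-invariant set $\Omega\subset E$ to a normed space. Suppose that $\norm{\psi(x)-\psi(y)}\le\ell(|x-y|+\varepsilon)$ on $\Omega$, where $0<\varepsilon\le1$.
\begin{enumerate}
\item If the target is $\R$ or $\ell^\infty$, there is a $G$-invariant $\ell$-Lipschitz map on $E$ that is within $\ell\varepsilon$ of $\psi$ on $\Omega$. It is nonnegative if $\psi$ is.
\item If the target is Euclidean, there is a $G$-invariant $\ell(1+\sqrt\varepsilon)$-Lipschitz map on $E$ that is within $4\ell\sqrt\varepsilon$ of $\psi$ on $\Omega$.
\end{enumerate}
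\end{lemma}

\begin{proof}
For (1), take $\inf_{y\in\Omega}(\psi(y)+\ell|x-y|)$ in each coordinate. For (2), the restriction of $\psi$ to a maximal $\sqrt\varepsilon$-separated subset of $\Omega$ is $\ell(1+\sqrt\varepsilon)$-Lipschitz. Its Kirszbraun extension is within $4\ell\sqrt\varepsilon$ of $\psi$ on $\Omega$. Averaging over $G$ preserves both bounds.
\end{proof}

\begin{lemma}\label{lem:coarse}
Let $\kappa_j\colon E_j\to Z$ be Borel maps from Euclidean spaces to a compact metric space, and let $B_j\subset E_j$ satisfy $\gamma(B_j)\to1$. Suppose that, for every $C>0$,
\[
 \sup\{\dist(\kappa_j(x),\kappa_j(y))\mid x,y\in B_j,\ |x-y|\le C\}\longrightarrow0.
\]
Then a subsequence of $\kappa_j$ converges in probability to a constant.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the laws converge. If the support of the limit contains two points, choose neighborhoods of them at positive distance from each other. Their preimages in $B_j$ have measures bounded away from zero, and so contain points at bounded distance. This contradicts the hypothesis.
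\end{proof}

\subsection{Inclusions valid for all representations}

\begin{proposition}\label{prop:easy}
\leavevmode
\begin{enumerate}
\item If $(G,V)\to(H,W)$, then $\cP(H,W)\subset\cP(G,V)$. Also, $\cP(G,V)\subset\Gamma^\infty$.
\item If $V$ is infinite-dimensional, then $2^{-1/2}\Gamma^\infty\subset\cP(G,V)$.
\item If $a\cP(H,W)\subset\Gamma^\infty$, then $a\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $E\subset V$ is isomorphic to $\phi^*W_0$, then $\Gamma(W_0)/H\prec\Gamma(E)/G$. The second assertion follows from $\Gamma(E)/G\prec\Gamma(E)$.

(2) Fix $k$, and choose mutually orthogonal subrepresentations $E_1,\dots,E_k$ of finite dimensions $m_1,\dots,m_k$. The map $(x_i)_i\mapsto(|x_i|-\sqrt{m_i})_i$ from $\bigoplus E_i$ to $\R^k$ is invariant and $1$-Lipschitz. As $\min m_i\to\infty$, its law converges to $N(0,I_k/2)$ by the central limit theorem. By (B1), $2^{-1/2}\Gamma^k\in\cP(G,V)$.

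(3) Let $m\ge1$ be the dimension of a finite-dimensional subrepresentation of $W$, and let $\nu$ be the law of $a$ times its norm. Then $(\R,\nu)\in\Gamma^\infty$. By Lemmas~\ref{lem:model} and~\ref{lem:extend}, $\nu$ is a weak limit of laws of $1$-Lipschitz functions on Gaussian spaces. Their means are bounded by some $C$, so $\nu((C+t,\infty))\le e^{-t^2/2}$ for $t>0$. On the other hand, $\nu((t,\infty))=\exp(-(1+o(1))t^2/(2a^2))$ as $t\to\infty$. Hence $a\le1$.
\end{proof}

\section{Rigidity above the scale \texorpdfstring{$1/\sqrt2$}{1/sqrt 2}}

This section constructs a homomorphism from an inclusion at any scale larger than $1/\sqrt2$. Let $M_{n,d}$ be the space of real $n\times d$ matrices. A closed subgroup $H\subset O(d)$ acts on it by $w\mapsto wh^{-1}$, and this representation is $(\R^d)^{\oplus n}$.

\begin{proposition}\label{prop:rigid}
Let $a>1/\sqrt2$, and suppose that $a(\Gamma(M_{n,d})/H)\in\cP(G,V)$ for every $n$. Then there is a continuous homomorphism $\phi\colon G\to H$ such that $\phi^*\R^d$ is isomorphic to a subrepresentation of $V$.
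\end{proposition}

\begin{proof}
Fix $0<c<1$ and $\Lambda$ with $1/(ac)<\Lambda<\sqrt2$. The objects constructed below depend on $n$, which we omit from the notation. All limits are taken as $n\to\infty$, and every $o(1)$ is uniform in $g\in G$ and in unit vectors $e\in\R^d$.

\step{Step 1: A Lipschitz map close to the Grassmannian.}
Take an $\varepsilon$-model $(E,F,\Omega)$ of $a(\Gamma(M_{n,d})/H)$, where $\varepsilon\le1/n$ is chosen below. Using a Borel section of the quotient map, write $F(x)=[w(x)]$ with $w\colon E\to M_{n,d}$ Borel and $G$-invariant. Set $u\coloneqq w(w^\T w)^{-1/2}$ where $w$ has rank $d$, and let $u$ be a fixed orthonormal frame elsewhere. Then $u^\T u=I_d$, and $p\coloneqq uu^\T$ is a projection of rank $d$.

For a standard Gaussian matrix $w$, the open condition $w^\T w>c^2nI_d$ has probability tending to $1$, and the projection $p$ has mean $(d/n)I_n$. Moreover, $p$ is a bounded function of $[w]$ that is continuous almost everywhere. Thus, by choosing $\varepsilon$ small enough for each $n$ and shrinking $\Omega$, we may assume that
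\begin{equation}\label{eq:spread}
 \gamma(\Omega)\to1,\qquad w^\T w>c^2nI_d\ \text{ on }\Omega,\qquad\opnorm{\Ex p}\to0.
\end{equation}
On $\Omega$, the matrix $c\sqrt n\,u$ is the point nearest to $w$ in the convex set $\{\opnorm\cdot\le c\sqrt n\}$. The nearest-point map is $1$-Lipschitz and $H$-equivariant, so
\begin{equation}\label{eq:u}
 \min_{h\in H}|u(x)-u(y)h|\le\frac{|x-y|+\varepsilon}{ac\sqrt n}\qquad(x,y\in\Omega).
\end{equation}
For orthonormal frames $u,v$, the inequality $|u^\T v-I_d|^2\ge0$ gives
\[
 |uu^\T-vv^\T|^2=2d-2|u^\T v|^2\le4d-4\tr(u^\T v)=2|u-v|^2.
\]
We may therefore apply Lemma~\ref{lem:extend}(2) to $p$ with $\ell=\sqrt2/(ac\sqrt n)$. Compose the resulting map with the nearest-point map onto the convex set of symmetric matrices with spectrum in $[0,1]$ and trace $d$. For large $n$, this gives a $\Lambda\sqrt{2/n}$-Lipschitz map $\Pi\colon E\to\Sym(n)$ with
\[
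 \opnorm\Pi\le1,\qquad|\Pi|^2\le d,\qquad\eta\coloneqq\norm{\Pi-p}_2\to0.
\]

At every point where $\Pi$ is differentiable, and for every $z\in\R^n$,
\begin{equation}\label{eq:column}
 \sum_i|(\partial_i\Pi)z|^2\le\Lambda^2\Bigl(1+\frac1n\Bigr)|z|^2.
\end{equation}
Indeed, let $z=z_1,z_2,\dots,z_n$ be an orthonormal basis. The left-hand side is the sum over $\alpha$ of the squared gradients of $\inner{\Pi}{(z_\alpha z^\T+zz_\alpha^\T)/2}$. The matrix paired with $\Pi$ has squared norm $1$ for $\alpha=1$ and $1/2$ otherwise. Hence the sum is at most $(2\Lambda^2/n)(1+(n-1)/2)$.

Applying \eqref{eq:column} to the columns of $\Pi$ gives $\cE(\Pi^2)\le16d$. Since $\norm{\Pi^2-p}_2\le2\eta$, it follows from \eqref{eq:noise} that
\begin{equation}\label{eq:pnoise}
 \bigl(\Ex|p(x)-p(x')|^2\bigr)^{1/2}\le4\sqrt d\,\theta+4\eta
\end{equation}
for a Gaussian pair $(x,x')$ with correlation $\cos\theta$.

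\step{Step 2: A frame with small Lipschitz constant.}
Choose integers $k\to\infty$ so slowly that $k\eta\to0$ and $\lambda\coloneqq k\Lambda\sqrt{2/n}\to0$. Put $\theta\coloneqq\pi/(2k)$. For independent Gaussian vectors $x,y\in E$, set
\[
 x_j\coloneqq y\cos j\theta+x\sin j\theta,\qquad p_j\coloneqq p(x_j)\qquad(0\le j\le k),
\]
so that $x_0=y$ and $x_k=x$. Define
\[
 s\coloneqq\Pi(x_k)\cdots\Pi(x_1)u(y),\qquad t_j\coloneqq p_j\cdots p_1u(y),\qquad t_0\coloneqq u(y).
\]
Each $x_j$ has law $\gamma$, so telescoping gives $\Ex|s-t_k|^2\le k^2\eta^2\to0$. Since $t_{j-1}=p_{j-1}t_{j-1}$ and $\opnorm{t_{j-1}}\le1$, the Pythagorean theorem gives
\[
 d-|t_k|^2=\sum_{j=1}^k|(I-p_j)t_{j-1}|^2\le\sum_{j=1}^k|p_j-p_{j-1}|^2.
\]
By \eqref{eq:pnoise}, the mean of the right-hand side is at most $k(4\sqrt d\,\theta+4\eta)^2\to0$. By Fubini's theorem, we can fix $y$ so that the means of $|s-t_k|^2$ and $d-|t_k|^2$ with respect to $x$ tend to zero.

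Now $t_k=u(x)B(x)$ with a $d\times d$ contraction $B(x)$. A Borel choice $R(x)\in O(d)$ of its orthogonal polar factor satisfies $|B-R|^2\le d-|B|^2=d-|t_k|^2$. Therefore, the map $s\colon E\to M_{n,d}$ satisfies
\begin{equation}\label{eq:frame}
 \norm{s-uR}_2\to0,\qquad\opnorm s\le1,\qquad s\text{ is $\lambda$-Lipschitz}.
\end{equation}
Write $s=\Pi(x)s'$, where $s'$ is also $\lambda$-Lipschitz and $\opnorm{s'}\le1$. Then $\partial_i(se)=(\partial_i\Pi)s'e+\Pi\,\partial_i(s'e)$. We bound the first term by \eqref{eq:column}, and the second by $|\Pi\circ d(s'e)|\le|\Pi|\lambda\le\sqrt d\,\lambda$. This gives
\begin{equation}\label{eq:frame-energy}
 \cE(se)\le\Lambda^2+o(1).
\end{equation}

\step{Step 3: The frame is almost equivariant.}
For $g\in G$, the map $x\mapsto s(x)^\T s(g^{-1}x)$ is $2\lambda$-Lipschitz and has $d^2$ components. By the Poincar\'e inequality, it is within $2d\lambda$ of a constant in $L^2$. By \eqref{eq:frame} and the $G$-invariance of $u$, it is also within $o(1)$ of the $O(d)$-valued map $R(x)^\T R(g^{-1}x)$. Hence there is $\psi(g)\in O(d)$ with
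\[
 \norm{R(g^{-1}\cdot)-R\,\psi(g)}_2=o(1).
\]

We replace $\psi$ by a homomorphism by the usual averaging. Let $G$ act on $L^2(\gamma;\R^n)$ by $U_gf\coloneqq f(g^{-1}\cdot)$, and let $J\colon\R^d\to L^2(\gamma;\R^n)$ be the isometric embedding $Je\coloneqq uRe$. Then $\opnorm{U_gJ-J\psi(g)}=o(1)$. The projection $Q\coloneqq JJ^*$ is therefore within $o(1)$ of its Haar average $\int_GU_gQU_g^{-1}\,dg$ in operator norm. Let $Q'$ be the spectral projection of this average for $(1/2,\infty)$. It commutes with $G$ and satisfies $\opnorm{Q'-Q}=o(1)$, so it has rank $d$ for large $n$. Thus $J'\coloneqq Q'J(J^*Q'J)^{-1/2}$ is an isometry onto the range of $Q'$, and $\opnorm{J'-J}=o(1)$. The formula $\phi(g)\coloneqq J'^*U_gJ'$ defines a continuous homomorphism $G\to O(d)$ with $|\phi(g)-\psi(g)|=o(1)$. Consequently,
\begin{equation}\label{eq:equiv}
 U_gJ'=J'\phi(g),\qquad\norm{R(g^{-1}\cdot)-R\,\phi(g)}_2=o(1).
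\end{equation}

\step{Step 4: The homomorphism is conjugate into $H$.}
Give $Z\coloneqq H\backslash O(d)$ the quotient distance, and put $\kappa(x)\coloneqq HR(x)$. By \eqref{eq:frame}, there are $\delta\to0$ and $\Omega'\subset\Omega$ such that $\gamma(\Omega')\to1$ and $|s-uR|\le\delta$ on $\Omega'$. Let $x,x'\in\Omega'$, and let $h\in H$ minimize $|u(x)-u(x')h|$. Then \eqref{eq:u} gives
\begin{align*}
 \dist(\kappa(x),\kappa(x'))
 &\le|u(x')hR(x)-u(x')R(x')|\\
 &\le|u(x')h-u(x)|+|u(x)R(x)-u(x')R(x')|\\
 &\le\frac{|x-x'|+1}{ac\sqrt n}+\lambda|x-x'|+2\delta.
\end{align*}
By Lemma~\ref{lem:coarse}, after passing to a subsequence, $\kappa$ converges in probability to a point $HR_0$. The map $\kappa(g^{-1}\cdot)$ has the same law as $\kappa$, so \eqref{eq:equiv} implies
\[
 \sup_{g\in G}\dist(HR_0\phi(g),HR_0)\to0.
\]
Thus $R_0\phi(G)R_0^{-1}$ eventually lies in any given neighborhood of $H$. By Theorem~\ref{thm:MZ}, $\phi(G)$ is conjugate to a subgroup of $H$ for large $n$.

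\step{Step 5: The linear part of the frame.}
Let $e\in\R^d$ be a unit vector. For every unit vector $z\in\R^n$,
\[
 |\Ex\inner z{uRe}|^2\le\Ex|u^\T z|^2\le\opnorm{\Ex p}.
\]
Hence \eqref{eq:spread} and \eqref{eq:frame} give $|\Ex\,se|=o(1)$ and $\norm{se}_2=1+o(1)$. Write $P_1(se)(x)=T_ex$, where $T_e=\Ex\,d(se)$ is a linear map $E\to\R^n$. Then $\opnorm{T_e}\le\lambda$. By \eqref{eq:energy} and \eqref{eq:frame-energy},
\[
 |T_e|^2\ge2\norm{se}_2^2-2|\Ex\,se|^2-\cE(se)\ge2-\Lambda^2-o(1).
\]
Write also $P_1(J'e)(x)=T'_ex$. Since $|T'_e-T_e|\le\norm{J'e-se}_2=o(1)$ and $\Lambda^2<2$,
\[
 \rank T'_e\ge\frac{|T'_e|^2}{\opnorm{T'_e}^2}\longrightarrow\infty
\]
uniformly in $e$. Fix a large $n$ in the subsequence such that this rank is at least $d$ for all $e$.

By \eqref{eq:equiv}, for each $z\in\R^n$ the linear map $e\mapsto(T'_e)^\T z$ from $\phi^*\R^d$ to $E$ is $G$-equivariant. If $e$ belongs to an irreducible subrepresentation $U\subset\phi^*\R^d$, then the range of $(T'_e)^\T$ lies in the $U$-isotypic component of $E$. This component therefore has dimension at least $d$. As this holds for every $U$, the representation $\phi^*\R^d$ embeds in $E$. Conjugating $\phi$ as in Step~4 completes the proof.
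\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $(G,V)\to(H,W)$ and $a\le1$, the inclusion follows from Proposition~\ref{prop:easy}(1). If $a\le1/\sqrt2$, then $a\cP(H,W)\subset2^{-1/2}\Gamma^\infty\subset\cP(G,V)$ by parts (1) and (2) of that proposition.

Conversely, suppose that the inclusion holds. Then $a\le1$ by Proposition~\ref{prop:easy}(3). Assume that $a>1/\sqrt2$, and let $W_0\subset W$ be a finite-dimensional subrepresentation. Since $W_0^{\oplus n}$ embeds in $W$ for every $n$, Proposition~\ref{prop:rigid} applies to the image of $H$ in $O(W_0)$. Hence $(G,V)\to(H,W)$.
\end{proof}

\section{Classification up to similarity}

This section translates Theorem~\ref{thm:main} into statements about linear groups. For closed subgroups $G\subset O(d)$ and $H\subset O(d')$, the relation $(G,(\R^d)^{\oplus\infty})\to(H,(\R^{d'})^{\oplus\infty})$ is equivalent to the existence of a morphism $G\to H$. Therefore,
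\begin{equation}\label{eq:morphism}
 \Gamma^\infty/H\subset\Gamma^\infty/G\quad\Longleftrightarrow\quad\text{there is a morphism }G\to H.
\end{equation}
A composition of morphisms is a morphism.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(1) If $a\cP(H,W)=\cP(G,V)$, then Proposition~\ref{prop:easy}(3) gives both $a\le1$ and $a^{-1}\le1$. The rest is Theorem~\ref{thm:main} with $a=1$.

(2) Among the closed subgroups of orthogonal groups that have the same pyramid as $G$, choose $G_0$ with the least dimension and, subject to this, the least number of components. Deleting repeated constituents changes neither the isomorphism type of $G_0$ nor its pyramid, so we may assume that its representation is multiplicity-free. If $\phi\colon G_0\to G_0$ is a morphism, then so are $\phi\colon G_0\to\phi(G_0)$ and the inclusion $\phi(G_0)\to G_0$. By \eqref{eq:morphism} and minimality, $\phi(G_0)=G_0$. Thus $G_0$ is reduced.

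Conjugate groups have the same pyramid. Conversely, let $G\subset O(d)$ and $H\subset O(d')$ be reduced groups with similar pyramids. By (1), there are morphisms $\phi\colon G\to H$ and $\psi\colon H\to G$. Both compositions are surjective, and hence so are $\phi$ and $\psi$. Pullback by a surjection preserves irreducibility and non-isomorphism. Therefore, $\phi^*\R^{d'}$ is multiplicity-free and embeds in $\R^d$. By symmetry $d=d'$, so $\phi^*\R^{d'}\cong\R^d$. This means that $H=\phi(G)$ is conjugate to $G$.

(3) If $G$ is irreducible and $\phi\colon G\to G$ is a morphism, then $\phi^*\R^d\cong\R^d$ by comparison of dimensions. The subgroup $\phi(G)$ is thus conjugate to $G$. It has the same dimension and number of components as $G$, and so equals $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(1) The inclusions $\{1\}\subset\Z_2\subset U(1)\subset Sp(1)$ are morphisms. The four groups are irreducible and pairwise non-conjugate, so Theorem~\ref{thm:class} shows that the inclusions of pyramids are strict. Theorem~\ref{thm:main} then gives the scale.

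(2) Every constituent of the representation of $\Z_k$ on $\C$ is faithful, so a morphism $\Z_k\to\Z_l$ is injective. If $k$ divides $l$, the inclusion is a morphism.

(3) Let $G=\prod_iU^\F(n_i)$ and $H=\prod_jU^{\F'}(m_j)$. The constituents $\F^{n_i}$ of $G$ have commutants of real dimension $\dim_\R\F$, and likewise for $H$. Suppose that there are morphisms in both directions. Then the least real dimension of a constituent is the same for $G$ and $H$. A constituent of $H$ of this dimension pulls back to a single constituent of $G$, and its commutant can only grow. Hence $\dim_\R\F'\le\dim_\R\F$, and $\F=\F'$ by symmetry.

When $\F=\F'$, a morphism $G\to H$ exists if and only if each $m_j$ is a sum of some of the $n_i$, with repetitions allowed. Necessity follows by counting dimensions, and sufficiency by using block-diagonal homomorphisms. Now apply Theorem~\ref{thm:class}(1).
\end{proof}

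\section{Representations with finite multiplicities}

We prove Theorem~\ref{thm:finite} by recovering first the quadratic invariants of $W$ and then the group $H$.

\subsection{Radial observables}
The first paragraph of the next proof is the argument of \cite[Theorem~5.5, Step~1]{SY}. The use of low moments to identify a chi-squared limit goes back to Nourdin and Peccati \cite{NP}.

\begin{lemma}\label{lem:radial}
Let $E_j$ be finite-dimensional representations of $G$ without nonzero fixed vectors. Let $r_j\colon E_j\to[0,\infty)$ be invariant $1$-Lipschitz functions whose laws converge to $\chi_m$. For large $j$, there are orthogonal projections $\pi_j$ of rank $m$ that commute with $G$ and satisfy $\norm{r_j^2-\inner x{\pi_jx}}_2\to0$.
\end{lemma}

\begin{proof}
Put $f_j\coloneqq r_j^2-\Ex r_j^2$. Convergence of moments gives $\norm{f_j}_2^2\to2m$ and $\cE(f_j)\le4\Ex r_j^2\to4m$. The function $P_1f_j$ is an invariant linear form, and hence vanishes. By \eqref{eq:energy},
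\[
 \norm{f_j-P_2f_j}_2^2\le\cE(f_j)-2\norm{f_j}_2^2\le o(1).
\]

Write $P_2f_j(x)=\inner x{A_jx}-\tr A_j$, where $A_j$ is symmetric and commutes with $G$. These polynomials are bounded in every $L^p$ with $p<\infty$. Their moments therefore converge to those of the centered chi-squared law with $m$ degrees of freedom. Their $k$th cumulant is $2^{k-1}(k-1)!\tr A_j^k$ for $k\ge2$, so $\tr A_j^k\to m$ for $k=2,3,4$. Hence $\tr(A_j^2(I-A_j)^2)\to0$. Let $\pi_j$ be the spectral projection of $A_j$ for $(1/2,\infty)$. Then $|A_j-\pi_j|\le2|A_j(I-A_j)|\to0$, and $\rank\pi_j=|\pi_j|^2\to m$. Together with $\Ex r_j^2\to m$, this proves the lemma.
\end{proof}

\subsection{Gram matrices and holonomy}
In this subsection, let
\begin{equation}\label{eq:W}
 W=\bigoplus_{i=1}^rM_{n_i,d_i},\qquad n_i>d_i,\qquad K\coloneqq\prod_{i=1}^rO(d_i).
\end{equation}
We regard $K$ as a subgroup of $O(W)$ through $kw\coloneqq(w_ik_i^{-1})_i$. It acts freely on the dense set $W^\circ$ where every $w_i$ has rank $d_i$. Let $\cS\coloneqq\bigoplus_i\Sym(n_i)$ act on $W$ by left multiplication, and put $q_S(w)\coloneqq\inner w{Sw}$ for $S\in\cS$. These forms determine the Gram matrices $w_iw_i^\T$, so they separate the $K$-orbits. The orthogonal maps that commute with $\cS$ are exactly the elements of $K$.

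The following is a standard fact about Jordan algebras. Their role in the study of quadratic invariants is developed by Mendes and Radeschi \cite{MR}.

\begin{lemma}\label{lem:jordan}
Let $m=\dim W$. Suppose that a linear map $\Theta\colon\cS\to\Sym(m)$ sends every projection to a projection of the same rank, ranks in $\cS$ being computed on $W$. Then some linear isometry $\R^m\to W$ carries $\Theta(S)$ to $S$ for all $S\in\cS$.
\end{lemma}

\begin{proof}
Projections with sum $I$ are sent to projections with sum $I$, which must be mutually orthogonal. By the spectral theorem, $\Theta(S^2)=\Theta(S)^2$, so $\Theta$ preserves $SS'+S'S$. We may treat each summand $\Sym(n_i)$ separately. Let $e_{\alpha\beta}$ be the matrix units, let $L_\alpha$ be the $d_i$-dimensional range of $\Theta(e_{\alpha\alpha})$, and put $\sigma_{\alpha\beta}\coloneqq\Theta(e_{\alpha\beta}+e_{\beta\alpha})$ for $\alpha\ne\beta$. The identities
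\[
 \sigma_{\alpha\beta}^2=\Theta(e_{\alpha\alpha})+\Theta(e_{\beta\beta}),\qquad
 \Theta(e_{\alpha\alpha})\sigma_{\alpha\beta}+\sigma_{\alpha\beta}\Theta(e_{\alpha\alpha})=\sigma_{\alpha\beta}
\]
show that $\sigma_{\alpha\beta}$ exchanges $L_\alpha$ and $L_\beta$ isometrically and vanishes on their orthogonal complement. Identify $L_\alpha$ with $L_1$ by $\sigma_{1\alpha}$. For distinct $1,\alpha,\beta$, we have $\sigma_{\alpha\beta}=\sigma_{1\alpha}\sigma_{1\beta}+\sigma_{1\beta}\sigma_{1\alpha}$, so $\sigma_{\alpha\beta}\colon L_\beta\to L_\alpha$ becomes the identity. Thus $\Theta(S)=S\otimes I_{d_i}$.
\end{proof}

The next lemma is where the multiplicity bound enters. The relation used in its proof is Uhlmann's parallelism \cite{Uhlmann}.

\begin{lemma}\label{lem:holonomy}
Let $H\subset K$ be closed, and let $F\colon W\to W/H$ be a $1$-Lipschitz map with $F(x)\in[Kx]$ for every $x$. Then there is $k\in K$ such that $F(x)=[kx]$ for every $x$.
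\end{lemma}

\begin{proof}
For $x\in W^\circ$, write $F(x)=[k(x)x]$. The coset $Hk(x)$ is unique. Call $x,y\in W^\circ$ \emph{parallel} if every $x_i^\T y_i$ is symmetric and positive definite. In this case, the function $k\mapsto|x-ky|$ on $K$ attains its minimum only at the identity. Since
\[
 \min_{h\in H}|x-k(x)^{-1}hk(y)y|=\dist(F(x),F(y))\le|x-y|,
\]
we obtain $Hk(x)=Hk(y)$.

It suffices to join any two points of $W^\circ$ by a chain of parallel pairs. Every $x$ is parallel to the tuple of orthonormal frames $x_i(x_i^\T x_i)^{-1/2}$. Such a frame consists of the first $d_i$ columns of some $O\in SO(n_i)$. Multiplying $O$ on the right by a small rotation in a coordinate plane $(\alpha,\beta)$ with $\alpha\le d_i<\beta$ gives a parallel frame. These rotations generate $SO(n_i)$ because $n_i>d_i$. Hence $Hk(x)$ is constant on $W^\circ$, and the lemma follows by continuity.
\end{proof}

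\subsection{The inclusion criterion}

\begin{proposition}\label{prop:finite}
Let $W$ and $K$ be as in \eqref{eq:W}, and let $H\subset K$ be closed. If $V$ has no nonzero fixed vector and $Y\coloneqq\Gamma(W)/H$ belongs to $\cP(G,V)$, then $(G,V)\to(H,W)$.
\end{proposition}

\begin{proof}
Take $\varepsilon_j$-models $(E_j,F_j,\Omega_j)$ of $Y$ with $\varepsilon_j\to0$.

\step{Step 1: The quadratic invariants.}
For a nonzero projection $S\in\cS$, the function $q_S^{1/2}$ on $Y$ is $1$-Lipschitz and has law $\chi_{\rank S}$. By Lemmas~\ref{lem:extend}(1) and~\ref{lem:radial}, for large $j$ there are projections $\pi_j(S)$ on $E_j$ that commute with $G$, have the same rank as $S$, and satisfy
\[
 q_S(F_j(v))-\inner v{\pi_j(S)v}\longrightarrow0\quad\text{in probability}.
\]
Put $\pi_j(0)\coloneqq0$. Choose a basis of $\cS$ consisting of projections, and let $\Theta_j$ be the linear map that agrees with $\pi_j$ on this basis. For any projection $S$, the operator $\Theta_j(S)-\pi_j(S)$ has bounded rank and norm, and its quadratic form tends to zero in probability. This form is bounded in $L^4$, so it tends to zero in $L^2$. Thus $|\Theta_j(S)-\pi_j(S)|\to0$.

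It follows that $|\pi_j(S)+\pi_j(I-S)-\pi_j(I)|\to0$. With $N_j\coloneqq I-\pi_j(I)$, the bound on the ranks gives
\[
 |\pi_j(S)N_j|^2\le\tr\bigl(N_j(\pi_j(S)+\pi_j(I-S)-\pi_j(I))\bigr)\to0.
\]
Identify the range of $\pi_j(I)$ with $\R^m$, where $m=\dim W$. Along a subsequence, the compressions of $\Theta_j$ to $\R^m$ converge to a linear map $\Theta$, and $|\pi_j(S)-\Theta(S)\oplus0|\to0$ for every projection $S$. Lemma~\ref{lem:jordan} applies to $\Theta$. After changing the identification, we obtain orthogonal $G$-invariant decompositions $E_j=W\oplus E_j'$, with $G$ acting on $W$ by homomorphisms $\rho_j\colon G\to O(W)$, such that
\[
 q_S(F_j(x,y))-q_S(x)\longrightarrow0\quad\text{in probability}\qquad(S\in\cS).
\]
The forms $q_S$ separate the $K$-orbits, and the laws of $F_j$ are tight. Hence the distance from $F_j(x,y)$ to the compact set $[Kx]$ tends to zero in probability.

\step{Step 2: The limits of the slices.}
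Embed $Y$ isometrically in $\ell^\infty$. By Lemma~\ref{lem:extend}(1), we may replace $F_j$ by a $G$-invariant $1$-Lipschitz map $E_j\to\ell^\infty$. The function $\dist(F_j(x,y),[Kx])$ is then $2$-Lipschitz, and it still tends to zero in probability. By Fubini's theorem and this Lipschitz bound, there are sets $B_j\subset E_j'$ with $\gamma(B_j)\to1$ such that
\[
 \sup_{y\in B_j}\dist(F_j(x,y),[Kx])\to0\qquad(x\in W).
\]
If $y_j\in B_j$, the Arzel\`a--Ascoli theorem and Lemma~\ref{lem:holonomy} show that every subsequence of $F_j(\cdot,y_j)$ has a further subsequence converging locally uniformly to a map $x\mapsto[k'x]$ with $k'\in K$.

Let $\kappa_j(y)\in H\backslash K$ be a Borel choice of a minimizer of
\[
 Hk\longmapsto\int_W\min\{1,\norm{F_j(x,y)-[kx]}_\infty\}\,d\gamma(x).
\]
By the preceding paragraph and minimality, the following holds along any subsequence:
\begin{equation}\label{eq:slice}
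 y_j\in B_j,\ \ \kappa_j(y_j)\to Hk
 \quad\Longrightarrow\quad
 F_j(x,y_j)\to[kx]\ \text{ locally uniformly in }x.
\end{equation}
Suppose that $y_j,y_j'\in B_j$ satisfy $|y_j-y_j'|\le C$, and that $\kappa_j(y_j)\to Hk$ and $\kappa_j(y_j')\to Hk'$. Then $\dist([kx],[k'x])\le C$ for every $x\in W$. The left-hand side is homogeneous in $x$, so it vanishes, and $Hk=Hk'$. By compactness, the hypothesis of Lemma~\ref{lem:coarse} holds. After passing to a subsequence, we find $k_0\in K$ and sets $B_j'\subset B_j$ of measure greater than $1/2$ on which $\kappa_j\to Hk_0$ uniformly.

\step{Step 3: The group.}
Let $g_j\in G$, and suppose that $\rho_j(g_j)\to\rho\in O(W)$ along a subsequence. Choose $y_j\in B_j'\cap g_j^{-1}B_j'$. Since $F_j(\rho_j(g_j)x,g_jy_j)=F_j(x,y_j)$, \eqref{eq:slice} gives
\[
 [k_0\rho x]=[k_0x]\qquad(x\in W).
\]
In particular, $\rho$ preserves every $q_S$, so $\rho\in K$. Taking $x\in W^\circ$ gives $k_0\rho k_0^{-1}\in H$. Thus $k_0\rho_j(G)k_0^{-1}$ eventually lies in any given neighborhood of $H$ in $O(W)$. By Theorem~\ref{thm:MZ}, some $\rho_j$ is conjugate to a homomorphism $\phi\colon G\to H$, and $\phi^*W$ embeds in $E_j\subset V$.
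\end{proof}

\subsection{Sharpness of the multiplicity bound}

\begin{proposition}\label{prop:sharp}
Let $d\ge1$ and $V=W=M_{d,d}\oplus\R^2\oplus\R^2$. Let
\[
 H\coloneqq\{(h,\varepsilon_1,\varepsilon_2)\in O(d)\times\{\pm1\}^2\mid\det h=\varepsilon_1\varepsilon_2\}
\]
act on $W$ by $(x,y,z)\mapsto(xh^{-1},\varepsilon_1y,\varepsilon_2z)$, and let $G\coloneqq O(d)\times\{\pm1\}$ act on $V$ by $(x,y,z)\mapsto(xg^{-1},\varepsilon y,\varepsilon z)$. Then $\Gamma(W)/H\prec\Gamma(V)/G$, but $(G,V)\to(H,W)$ does not hold.
\end{proposition}

\begin{proof}
Put $\hat x\coloneqq(xx^\T)^{1/2}$ and $F(x,y,z)\coloneqq[\hat x,y,z]$. This map is $G$-invariant because $(I,-1,-1)\in H$. The matrix $\hat x\hat x'$ has nonnegative determinant, so the minimum of $|\hat x-\hat x'h|$ over $O(d)$ is attained in $SO(d)$. This minimum equals $\min_{h\in O(d)}|x-x'h|\le|x-x'|$. Hence $F$ is $1$-Lipschitz.

Apply a Haar-distributed element of $H$ to $(\hat x,y,z)$, where $(x,y,z)$ is Gaussian. The first component becomes Gaussian, since $h$ is Haar-distributed in $O(d)$. Conditionally on $x$ and the group element, the other two components remain standard Gaussian. Thus $F$ is measure-preserving.

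If $(G,V)\to(H,W)$ held, then $G$ would be conjugate in $O(W)$ to a subgroup of $H$, because $\dim V=\dim W$. The two groups have the same dimension and four components each, so they would be conjugate. This is impossible, because $V$ has two isotypic components and $W$ has three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The relation $(G,V)\to(H,W)$ implies the inclusion by Proposition~\ref{prop:easy}(1). Conversely, every finite-dimensional subrepresentation of $W$ embeds in one that satisfies the multiplicity bound. The latter has the form \eqref{eq:W}, with $H$ acting through a closed subgroup of $K$. Proposition~\ref{prop:finite} applies to it, and we restrict the resulting homomorphism.

In Proposition~\ref{prop:sharp}, $V$ has no nonzero fixed vector, and the constituents of $W$ have dimensions $d,1,1$ and multiplicities $d,2,2$. This proves that the bound is optimal. Finally, let $G=\Z_2$ act on $V=\R^2$ by $(x,y)\mapsto(x,-y)$, and let $H=\{\pm I\}$ act on $W=\R^2$. The map $(x,y)\mapsto[x,|y|]$ shows that $\Gamma(W)/H\prec\Gamma(V)/G$. No pullback of $W$ is isomorphic to $V$, so the hypothesis on fixed vectors is needed.
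\end{proof}

\begin{remark}
Take $d=1$ in Proposition~\ref{prop:sharp}, and replace both copies of $\R^2$ by $\ell^2$. The map $F$ is invariant under $-I$, so $\cP(H,W)\subset\Gamma^\infty/\Z_2$. The homomorphism $\varepsilon_1$ gives the reverse inclusion. However, $(\Z_2,\ell^2)\to(H,W)$ fails for the sign action, because $-I\notin H$. Thus a single constituent of multiplicity one can invalidate the criteria of Theorems~\ref{thm:main} and~\ref{thm:class}(1), even when $H$ acts faithfully on the remaining constituents.
\end{remark}

\end{document}
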